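\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eig}{\mathrm{eig}}
\newcommand{\mon}{\mathrm{mon}}

\begin{document}

\title{Monodromy and local root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the weight-monodromy conjecture over $p$-adic fields to a statement about signs. For any prime $l$, including $l=p$, the conjecture holds for all smooth projective varieties if and only if the local root number of the middle cohomology of an odd-dimensional variety, when that cohomology is semistable, depends only on the eigenvalues of Frobenius. One can replace the root number by the conductor modulo any fixed integer greater than $1$. The conjecture is also equivalent to the evenness of the dimension of one space that it predicts to be zero. The proof studies the ideal of virtual varieties whose Frobenius eigenvalues cancel, using Honda's theorem and cyclic powers.
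\end{abstract}

\section{Introduction}

Fix primes $p$ and $l$, which may be equal. By a $p$-adic field we mean a finite extension of $\Q_p$ inside $\bar{\Q}_p$, and by a variety we mean a smooth projective scheme over a $p$-adic field. For a variety $X/K$ set
\[
W^{i}(X):=WD\bigl(H^{i}(X\times_K\bar K,\bar{\Q}_l)\bigr)^{F-ss}.
\]

\begin{thm}\label{main}
Let $M\geq2$ be an integer. The following statements are equivalent.
\begin{enumerate}
\item The weight-monodromy conjecture holds: for every variety $X$ and every $i$, the Weil-Deligne representation $W^i(X)$ is pure of weight $i$.
\item Let $X$ and $Y$ be geometrically connected varieties of the same odd dimension $n$ over the same $p$-adic field. If $W^n(X)$ and $W^n(Y)$ are semistable and Frobenius has the same characteristic polynomial on both, then their root numbers are equal.
\item For all $X$ and $Y$ as in (2), the conductors of $W^n(X)$ and $W^n(Y)$ are congruent modulo $M$.
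\item For every geometrically connected variety $X/K$ of odd dimension $n$ such that $W^n(X)$ is semistable, the space $W^n(X)^{N=0,\ \phi=q^{(n+1)/2}}$ has even dimension.
\end{enumerate}
In (2), (3) and (4) it is enough to consider blow-ups of $\mathbb{P}^n$ along smooth centers.
\end{thm}

Here $WD$ denotes the associated Weil-Deligne representation, defined through Fontaine's functor $D_{\mathrm{pst}}$ when $l=p$, and $F-ss$ is Frobenius semisimplification. We write $N$ for the monodromy operator, $\phi$ for a lift of geometric Frobenius and $q$ for the cardinality of the residue field of $K$. Purity is meant in the sense of \cite{TY}. We call a Weil-Deligne representation semistable if inertia acts trivially on it. The root number of $W^n(X)$ is that of its self-dual twist $W^n(X)(\frac{n+1}{2})$, and is equal to $\pm1$.

The motivation comes from local-global compatibility. For the Galois representation attached to a regular algebraic, conjugate self-dual cuspidal representation of $GL_n$, one first determines the local representations up to semisimplification. The monodromy operator is then identified by proving purity. This is done in \cite{TY,C1} for $l\neq p$ and in \cite{BLGGT,C2} for $l=p$. The passage from purity to monodromy is Lemma 1.4 (4) of \cite{TY}, which says that a pure Frobenius semisimple Weil-Deligne representation is determined by its semisimplification. It is natural to ask whether purity is really needed, or whether the monodromy of a variety could be recovered from its Frobenius eigenvalues by some weaker principle. Theorem \ref{main} shows that there is no weaker principle valid for all varieties. Any rule which recovers even the parity of the rank of $N$ implies the whole conjecture, and nothing needs to be assumed about the form of the rule.

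The weight-monodromy conjecture is due to Deligne \cite{D1}, who proved its analogue for varieties over function fields in \cite{D3}. Over $p$-adic fields it is known in dimension at most $2$ \cite{RZ,dJ,Mo,Na}. It is also known for $p$-adically uniformized varieties \cite{It} and for set-theoretic complete intersections in toric varieties \cite{Sch,BKV}; see \cite{IZ} for recent work on hyper-K\"ahler varieties. We stress that Theorem \ref{main} is a reduction. We prove neither the conjecture nor any new case of it, and we say nothing about the semisimplicity of Frobenius.

That (1) implies the other statements is standard. The resulting control of root numbers is used in Nekov\'a\v r's work on the parity of Selmer ranks \cite{Ne}, and the vanishing of spaces like the one in (4) appears in Jannsen's work \cite{Ja}. The content of the theorem is the converse. The idea of amplifying a failure of purity by tensor operations goes back to Section 1.8 of \cite{D3}, and the weights of the centers that we use to measure this failure are closely related to the slopes studied by Echter \cite{E}.

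There are two difficulties. First, we must produce two actual varieties with exactly the same characteristic polynomial, starting from one about whose Frobenius eigenvalues we know only that they are Weil numbers. We do this indirectly, by showing that the group ring of Weil numbers is integral over the subring generated by symmetric powers of curves. Second, the discrepancy obtained in this way may be divisible by $M$, and taking products does not change this. We remove the divisibility using cyclic powers.

In Section 2 we attach a character to a Weil-Deligne representation and compute conductors and root numbers. In Section 3 we study the ring spanned by the characters of varieties. In Section 4 we show that a counterexample to (1) gives a relation among Frobenius eigenvalues which the monodromy operators fail to satisfy modulo any given prime. Section 5 contains the proof of Theorem \ref{main}.

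\section{Weil-Deligne representations}

We normalize so that $\phi$ acts by $q$ on $\bar\Q_l(-1)$ and $N\phi=q\phi N$. The functor $WD(\cdot)^{F-ss}$ is compatible with direct sums, tensor products, duals and restriction to finite extensions.

Consider the group of algebraic numbers $\alpha\in\bar\Q_l^\times$ which are units away from $p$ and all of whose complex absolute values are equal to $p^{w(\alpha)/2}$, for some $w(\alpha)\in\Q$. Its quotient by the roots of unity is uniquely divisible. Let $\Lambda$ be the subgroup of this quotient on which $w$ takes integer values. Let $\Lambda_0\subset\Lambda$ be the kernel of $w$ and let $u$ be the class of $p^{1/2}$, so that
\[
\Lambda=\Lambda_0\times u^{\Z}.
\]
Let $X/K$ be a variety and write $q=p^f$. Every eigenvalue $\alpha$ of $\phi$ on $W^i(X)$ is a Weil $q$-number of some integer weight, so it defines a class $\alpha^{1/f}\in\Lambda$. For $l\neq p$ this follows from \cite{dJ}, the spectral sequence of \cite{RZ} and the Weil conjectures. For $l=p$ it follows from \cite{dJ}, the comparison theorem of \cite{Ts}, the spectral sequence of \cite{Mo,Na} and \cite{KM}. All Weil-Deligne representations below are Frobenius semisimple and have eigenvalues of this kind.

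Let $W$ be such a representation. After a finite extension of $K$, we may assume that $W$ is semistable and that $f$ is even. Then $W$ is a direct sum of \emph{blocks} $S_k(a)$, where $S_k(a)$ has a basis $e_0,\dots,e_{k-1}$ with
\[
\phi e_j=a\,q^{(k-1)/2-j}e_j,\qquad Ne_j=e_{j+1},\qquad e_k:=0.
\]
We call $k$ the size and $a$ the center of the block. Let $\chi_k=z^{k-1}+z^{k-3}+\dots+z^{1-k}$ and define
\[
\ch(W):=\sum_{\text{blocks }S_k(a)}[a^{1/f}]\,\chi_k\ \in\ \Z[\Lambda\times z^{\Z}].
\]
This does not change under a further extension of $K$.

The sum of the blocks with center $a$ can be made into a representation of $SL_2$, in such a way that $N$ is the lowering operator and $\phi$ acts as $a\cdot\mathrm{diag}(q^{1/2},q^{-1/2})$. So $\ch(W)$ is the character of a representation of the product of $SL_2$ with the diagonalizable group dual to $\Lambda$. It follows that $\ch$ is compatible with sums, tensor products, duals, and with taking the invariants of a group of permutations in a tensor power, with or without signs.

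Purity is unaffected by finite extensions of $K$, by Lemma 1.4 of \cite{TY}. Hence $W$ is pure of weight $i$ if and only if $w(a^{1/f})=i$ for the center $a$ of every block.

If $W$ is semistable, its conductor is $c(W)=\mathrm{rank}\,N$. For $W=W^n(X)$ semistable, with $n=\dim X$ odd, the root number is
\[
\epsilon(W)=\det\bigl(-q^{-(n+1)/2}\phi\ \big|\ W/\ker N\bigr);
\]
see Section 8.12 of \cite{D2}.

\begin{lem}\label{signs}
Let $X/K$ be geometrically connected of odd dimension $n$ and let $W=W^n(X)$. Assume that $W$ is semistable, that $f$ is even, and that no block has center $-q^{n/2}$. Then
\[
\epsilon(W)=(-1)^{c(W)}\qquad\text{and}\qquad
c(W)\equiv\dim W^{\phi=q^{(n+1)/2}}-\dim W^{N=0,\ \phi=q^{(n+1)/2}}\pmod 2.
\]
For any $X$, the assumptions hold after a suitable finite extension of $K$.
\end{lem}

\begin{proof}
Write the blocks as $S_k(bq^{n/2})$. By Poincar\'e duality, the pairs $(k,b)$ and $(k,b^{-1})$ occur with the same multiplicity. By assumption, $b=b^{-1}$ only when $b=1$.

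A block contributes $k-1$ to $c(W)$, and it contributes
\[
\prod_{j=0}^{k-2}\bigl(-b\,q^{(k-2)/2-j}\bigr)=(-b)^{k-1}
\]
to $\epsilon(W)$. The powers of $b$ cancel in pairs, which gives the first formula.

The same pairing shows that $c(W)$ is congruent modulo $2$ to the number of blocks with $b=1$ and $k$ even. The right hand side of the second formula is the number of blocks having both $q^{(n+1)/2}$ and $q^{(n-1)/2}$ as eigenvalues. This condition is preserved by $b\mapsto b^{-1}$, and for $b=1$ it says that $k$ is even. This gives the second formula.

For the last assertion, first make $W$ semistable and $f$ even. Then pass to an unramified extension whose degree is divisible by the order of every $b$ which is a root of unity.
\end{proof}

\section{The ring of characters of varieties}

\subsection{Definitions}

Let $\eta$ be a symbol with $\eta^2=1$, which will record the parity of the cohomological degree. Set
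\[
\Gamma:=\Lambda\times\{1,\eta\}\times z^{\Z}.
\]
For a variety $X$ define
\[
\mu(X):=\sum_i(-\eta)^iu^{-i}\,\ch(W^i(X))\ \in\ \Z[\Gamma].
\]
A representation $W$ in degree $i$ makes the same contribution as $W(-1)$ in degree $i+2$. In particular, $\mu(\mathbb{P}^d)=d+1$.

The map $\mu$ is additive in disjoint unions, multiplicative by the K\"unneth formula, and unchanged by extension of the ground field. Therefore the differences $\mu(X)-\mu(Y)$ form a subring
\[
\R\subset\Z[\Gamma].
\]
As a group, $\R$ is generated by the $\mu(X)$ with $X$ geometrically connected. Every element of $\R$ is invariant under $z\mapsto z^{-1}$. By Poincar\'e duality, it is also invariant under inversion in $\Gamma$.

For $x\in\Z[\Gamma]$ we write $x=x^+-\eta x^-$, with $x^{\pm}\in\Z[\Lambda\times z^\Z]$. Thus $\mu(X)^-$ is the sum of the $u^{-i}\ch(W^i(X))$ over all odd $i$.

\begin{lem}\label{blowup}
Let $Z\subset\mathbb{P}^n_K$ be a smooth closed subscheme, with $n$ odd and $n\geq2\dim Z+3$. Let $X$ be the blow-up of $\mathbb{P}^n_K$ along $Z$. Then
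\[
u^{-n}\ch(W^n(X))=\mu(Z)^-.
\]
\end{lem}

\begin{proof}
Projective space has no cohomology in degree $n$. By the blow-up formula, a component $Z_0$ of $Z$ of dimension $d$ contributes
\[
\bigoplus_{j=1}^{n-d-1}W^{n-2j}(Z_0)(-j)
\]
to $W^n(X)$. The degree $n-2j$ runs over the odd integers from $2d+2-n$ to $n-2$. These include all odd integers between $0$ and $2d$.
\end{proof}

\subsection{Cyclic powers}

Let $r$ be a prime. On the integral group ring of any abelian group, let $\psi_r$ be the ring endomorphism which raises group elements to the $r$th power. Since $x^r\equiv\psi_r(x)$ modulo $r$, we can define
\[
C_r(x):=\frac{x^r+(r-1)\psi_r(x)}{r}.
\]
This operation commutes with all maps induced by group homomorphisms.

\begin{lem}\label{cyclic}
The ring $\R$ is stable under $C_r$.
\end{lem}

\begin{proof}
The difference $C_r(x+y)-C_r(x)-C_r(y)$ is a polynomial in $x$ and $y$ with integer coefficients. So the $x\in\R$ with $C_r(x)\in\R$ form a subgroup, and we may assume that $x=\mu(X)$ with $X$ geometrically connected.

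Let $G=\Z/r\Z$ act on $X^r$ by cyclic permutations. If $g$ is an even automorphism of a $\Z/2\Z$-graded vector space $H$, then the supertrace on $H^{\otimes r}$ of $g^{\otimes r}$ composed with an $r$-cycle is the supertrace of $g^r$ on $H$. Averaging over $G$, we see that $C_r(x)$ is the element obtained by applying the definition of $\mu$ to the graded representation $H^*(X^r\times_K\bar K,\bar\Q_l)^G$.

We now use the theorem of del Ba\~no and Navarro Aznar \cite{dBN}. Let a finite group $G$ act on a smooth projective variety $V$ over a field of characteristic $0$. Their theorem implies that, in the Grothendieck group of rational Chow motives, the motivic Euler characteristic of $V/G$ is the class of $h(V)^G$. By additivity and resolution of singularities, the motivic Euler characteristic of any projective scheme is an integral combination of classes of smooth projective varieties. Taking $V=X^r$ and passing to $l$-adic realizations, we get $C_r(x)\in\R$.
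\end{proof}

\begin{rem}
Statements (2) and (4) of Theorem \ref{main} only require $r=2$, where one can avoid \cite{dBN}. If $X$ is geometrically connected of dimension $d\geq1$, its Hilbert square $X^{[2]}$ is smooth. It is the quotient by the involution of the blow-up of $X\times X$ along the diagonal, so
\[
\mu(X^{[2]})=C_2(\mu(X))+(d-1)\mu(X).
\]
\end{rem}

\subsection{Curves}

Let $C$ be a geometrically connected curve of genus $g$. We can write
\[
\mu(C)=2-(\gamma_1+\dots+\gamma_{2g}),\qquad\gamma_j\in\Gamma,
\]
and we call the $\gamma_j$ the \emph{roots} of $C$. If $C$ has good reduction, its roots lie in $\eta\Lambda_0$. The roots of a Tate curve are $\eta z$ and $\eta z^{-1}$. Hence $\eta z+(\eta z)^{-1}\in\R$, and therefore
\begin{equation}\label{tate}
\eta^i(z^i+z^{-i})\in\R\qquad\text{for all }i\geq0.
\end{equation}

\begin{lem}\label{curves}
\begin{enumerate}
\item For every curve $C$, the polynomial $\prod_j(T-\gamma_j)$ has coefficients in $\R$.
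\item The roots of curves with good reduction generate $\Lambda_0\times\{1,\eta\}$ as a monoid.
\item We have $2\eta\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric powers of $C$ are smooth and projective, and their cohomology is the graded symmetric power of that of $C$ \cite{Mac}. So
\[
\sum_{k\geq0}\mu(\mathrm{Sym}^kC)\,T^k=\frac{\prod_j(1-\gamma_jT)}{(1-T)^2},
\]
which gives (1).

A lift of a supersingular elliptic curve has both roots equal to $\eta$. This gives (3), and it shows that $\eta$ lies in the monoid of (2).

Now let $\lambda\in\Lambda_0$ be represented by $\alpha$. For $f$ even and large enough, $\alpha p^{f/2}$ is an algebraic integer all of whose complex absolute values are $p^{f/2}$. By Honda's theorem \cite{Ho}, it is an eigenvalue of Frobenius on the first cohomology of an abelian variety over $\mathbb{F}_{p^f}$. Over a finite extension of $\mathbb{F}_{p^f}$, this abelian variety is a quotient of the Jacobian of a smooth projective geometrically connected curve. That curve lifts to the Witt vectors. The generic fiber of the lift has $\eta\lambda^{1/f}$ as a root; when $l=p$ we use \cite{Ts} and \cite{KM} here. Since $(\eta\lambda^{1/f})^f=\lambda$, this proves (2).
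\end{proof}

\section{Relations among Frobenius eigenvalues}

We define two ring homomorphisms, both induced by homomorphisms of groups. The first,
\[
\eig:\Z[\Gamma]\to\Z[\Lambda\times\{1,\eta\}],
\]
sends $z$ to $u$ and is the identity on $\Lambda\times\{1,\eta\}$. It forgets the monodromy operator: $\eig(\ch(W))$ is the sum of the classes $[\alpha^{1/f}]$ over the eigenvalues $\alpha$ of $\phi$ on $W$. The second,
\[
\mon:\Z[\Gamma]\to\Z[z,z^{-1}],
\]
sends $\Lambda\times\{1,\eta\}$ to $1$ and fixes $z$. It forgets Frobenius: $\mon(\ch(W))$ is the sum of the $\chi_k$ over the Jordan blocks of $N$. Let
\[
I:=\R\cap\ker(\eig).
\]
This is an ideal of $\R$. By Lemma \ref{cyclic}, it is stable under $C_r$ for every prime $r$.

\begin{prop}\label{relation}
If $\mon(I)=0$, then the weight-monodromy conjecture holds.
\end{prop}

\begin{proof}
Let $B=\eig(\R)$. By assumption, there is a ring homomorphism $\overline{\mon}:B\to\Z[z,z^{-1}]$ such that $\overline{\mon}\circ\eig=\mon$ on $\R$.

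We claim that $\Z[\Lambda\times\{1,\eta\}]$ is integral over $B$. The roots of a curve with good reduction are fixed by $\eig$, so they are integral over $B$ by Lemma \ref{curves} (1). The elements $\eta u$ and $\eta u^{-1}$ are the zeros of
\[
T^2-\eig(\eta z+\eta z^{-1})\,T+1\in B[T].
\]
By Lemma \ref{curves} (2), all these elements together generate the ring. This proves the claim.

Let $t\in\C^\times$. By the claim, the composite of $\overline{\mon}$ with evaluation at $z=t$ extends to a ring homomorphism
\[
\theta:\Z[\Lambda\times\{1,\eta\}]\to\C.
\]
We determine $\theta$. If $\gamma_1,\dots,\gamma_{2g}$ are the roots of a curve with good reduction, then
\[
\prod_j(T-\theta(\gamma_j))=\mon\Bigl(\prod_j(T-\gamma_j)\Bigr)\Big|_{z=t}=(T-1)^{2g}.
\]
So $\theta$ is trivial on $\Lambda_0\times\{1,\eta\}$, again by Lemma \ref{curves} (2). The Tate curve then gives $\theta(u)+\theta(u)^{-1}=t+t^{-1}$, so $\theta(u)=t^{\pm1}$.

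For a variety $X$, let
\[
P_X(u,z)=\sum_{\delta,h\in\Z}c_{\delta,h}\,u^\delta z^h
\]
be the image of $\mu(X)$ under the map sending $\Lambda_0\times\{1,\eta\}$ to $1$. The symmetries of $\R$ give $c_{\delta,h}=c_{\delta,-h}=c_{-\delta,-h}$. We obtain
\[
P_X(1,t)=\theta(\eig(\mu(X)))=P_X(\theta(u),\theta(u))=P_X(t,t).
\]
This holds for every $t\in\C^\times$. Applying $(t\frac{d}{dt})^2$ and setting $t=1$, we get
\begin{equation}\label{moment}
0=\sum_{\delta,h}c_{\delta,h}\bigl((\delta+h)^2-h^2\bigr)=\sum_{\delta,h}c_{\delta,h}\,\delta^2,
\end{equation}
where the terms $2\delta h$ cancel because $c_{\delta,h}=c_{\delta,-h}$.

Suppose now that the conjecture fails, and let $X$ be a counterexample of minimal dimension $d$. We may assume that $X$ is geometrically connected. We have $d\geq1$, and we choose a smooth hyperplane section $X'$. For $i<d$, hard Lefschetz shows that $W^i(X)$ is a direct summand of $W^i(X')$, so it is pure of weight $i$. By duality the same is true for $i>d$. Thus only $W^d(X)$ contributes terms with $\delta\neq0$, and
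\[
\sum_{\delta,h}c_{\delta,h}\,\delta^2=(-1)^d\sum_{\text{blocks }S_k(a)\text{ of }W^d(X)}k\,\bigl(w(a^{1/f})-d\bigr)^2 .
\]
By (\ref{moment}), every term on the right vanishes. So $W^d(X)$ is pure of weight $d$, which is a contradiction.
\end{proof}

The next argument is the familiar one showing that, in a $\delta$-ring in the sense of Joyal \cite{Jo}, the operation $\delta$ lowers divisibility by the prime.

\begin{prop}\label{primitive}
Let $r$ be a prime. If $\mon(I)\neq0$, there is an $x\in I$ such that $\mon(x)\not\equiv0\pmod r$.
\end{prop}

\begin{proof}
For $x\in I$ with $\mon(x)\neq0$, write $\mon(x)=r^eg$ with $g\not\equiv0\pmod r$. Choose $x$ so that $e$ is minimal, and suppose that $e\geq1$. Then $C_r(x)\in I$ and
\[
\mon(C_r(x))=C_r(r^eg)=r^{e-1}\bigl(r^{e(r-1)}g^r+(r-1)\,g(z^r)\bigr).
\]
The expression in parentheses is congruent to $-g(z^r)$ modulo $r$, so it is not divisible by $r$. This contradicts the minimality of $e$.
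\end{proof}

It remains to make the discrepancy visible in the number of Jordan blocks in odd degree. For $h=\sum_jh_jz^j\in\Z[z,z^{-1}]$, set
\[
\nu(h):=h_0+h_1.
\]
We have $\nu(\chi_k)=1$ for all $k\geq 1$. Therefore $\nu(\mon(\ch(W)))=\dim\ker N$ for every $W$.

\begin{prop}\label{odd}
Let $r$ be a prime. If $\mon(I)\neq0$, there is a $y\in I$ such that $\nu(\mon(y^-))\not\equiv0\pmod r$.
\end{prop}

\begin{proof}
We start with an observation. Let $g=\sum_jg_jz^j$ be invariant under $z\mapsto z^{-1}$ and nonzero modulo $r$. Let $D\geq0$ be the largest integer with $g_D\not\equiv0\pmod r$, and let $i=D+1$. Then
\begin{equation}\label{top}
\nu\bigl(g\cdot(z^i+z^{-i})\bigr)=2g_{D+1}+g_D+g_{D+2}\equiv g_D\not\equiv0\pmod r.
\end{equation}
Let $x$ be as in Proposition \ref{primitive}.

Assume first that $r=2$, and take $g=\mon(x)^2$. Modulo $2$ it involves only even powers of $z$, so $D$ is even and $i$ is odd. By (\ref{tate}), the element
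\[
y=x^2\,\eta\,(z^i+z^{-i})
\]
lies in $I$. We have $x^2\equiv\psi_2(x)\pmod2$, and $\psi_2(x)$ does not involve $\eta$. Hence $\mon(y^-)\equiv g\cdot(z^i+z^{-i})\pmod2$, and we conclude by (\ref{top}).

Now assume that $r$ is odd. Since $\mon(x)=\mon(x^+)-\mon(x^-)$, one of the two terms is nonzero modulo $r$; call it $g$. By (\ref{tate}) and Lemma \ref{curves} (3), both $2(z^i+z^{-i})$ and $2\eta(z^i+z^{-i})$ lie in $\R$. Multiplying $x$ by the appropriate one gives $y\in I$ with $\mon(y^-)=\pm2g\cdot(z^i+z^{-i})$. We conclude by (\ref{top}) again.
\end{proof}

\section{Proof of the main theorem}

Assume (1). If $X$ and $Y$ are as in (2), then $W^n(X)$ and $W^n(Y)$ are pure and have isomorphic underlying representations of the Weil group. By Lemma 1.4 (4) of \cite{TY} they are isomorphic, which gives (2) and (3). On a representation which is pure of weight $n$, all eigenvalues of $\phi$ on $\ker N$ have weight at most $n$. So the space in (4) is zero.

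The converse implications come from the following proposition.

\begin{prop}\label{pair}
Assume that the weight-monodromy conjecture fails, and let $r$ be a prime. There are a $p$-adic field $K$, an odd integer $n$ and two blow-ups $X$ and $Y$ of $\mathbb{P}^n_K$ along smooth centers with the following properties:
\begin{itemize}
\item $W^n(X)$ and $W^n(Y)$ satisfy the assumptions of Lemma \ref{signs},
\item $\phi$ has the same characteristic polynomial on $W^n(X)$ and on $W^n(Y)$, and
\item $c(W^n(X))\not\equiv c(W^n(Y))\pmod r$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{relation} we have $\mon(I)\neq0$. Let $y$ be given by Proposition \ref{odd}, and write
\[
y=\mu(Z)-\mu(Z')
\]
for varieties $Z$ and $Z'$ over a common $p$-adic field $K$. Choose an odd $n$ which is at least $2\max(\dim Z,\dim Z')+3$, and large enough that both varieties embed in $\mathbb{P}^n_K$. Let $X$ and $Y$ be the blow-ups along $Z$ and $Z'$. By Lemma \ref{blowup},
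\begin{equation}\label{difference}
\ch(W^n(X))-\ch(W^n(Y))=u^ny^-.
\end{equation}

Extend $K$ so that both representations are semistable and $f$ is even. Since $\eig(y)=0$, we have $\eig(y^-)=0$. By (\ref{difference}), the eigenvalues of $\phi$ on $W^n(X)$ and on $W^n(Y)$ can be matched, with multiplicities, in such a way that their ratios are roots of unity. Pass to an unramified extension of sufficiently divisible degree. Then the two characteristic polynomials are equal, and the assumptions of Lemma \ref{signs} hold for both varieties.

In particular, the two representations have the same dimension. Applying $\nu\circ\mon$ to (\ref{difference}), we find
\[
c(W^n(Y))-c(W^n(X))=\dim W^n(X)^{N=0}-\dim W^n(Y)^{N=0}=\nu(\mon(y^-)).
\]
This is not divisible by $r$.
\end{proof}

Suppose now that (1) fails. Taking for $r$ a prime factor of $M$ in Proposition \ref{pair} shows that (3) fails. Next take $r=2$. The first formula of Lemma \ref{signs} gives $\epsilon(W^n(X))=-\epsilon(W^n(Y))$, so (2) fails. Finally, $q^{(n+1)/2}$ has the same multiplicity as an eigenvalue on the two representations. By the second formula of Lemma \ref{signs}, the spaces
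\[
W^n(X)^{N=0,\ \phi=q^{(n+1)/2}}\qquad\text{and}\qquad W^n(Y)^{N=0,\ \phi=q^{(n+1)/2}}
\]
have dimensions of opposite parity. One of them is odd, so (4) fails. In each case the counterexamples are blow-ups of $\mathbb{P}^n$ along smooth centers. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{BLGGT}

\bibitem[BLGGT]{BLGGT}Barnet-Lamb, T., Gee, T., Geraghty, D. and Taylor, R.: Local-global compatibility for $l=p$, II, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 165-179.

\bibitem[BKV]{BKV}Binda, F., Kato, H. and Vezzani, A.: On the $p$-adic weight-monodromy conjecture for complete intersections in toric varieties, arXiv:2207.00369.

\bibitem[C1]{C1}Caraiani, A.: Local-global compatibility and the action of monodromy on nearby cycles, Duke Math. J. 161 (2012), 2311-2413.

\bibitem[C2]{C2}Caraiani, A.: Monodromy and local-global compatibility for $l=p$, Algebra Number Theory 8 (2014), 1597-1646.

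\bibitem[dBN]{dBN}del Ba\~no Rollin, S. and Navarro Aznar, V.: On the motive of a quotient variety, Collect. Math. 49 (1998), 203-226.

\bibitem[dJ]{dJ}de Jong, A. J.: Smoothness, semi-stability and alterations, Publ. Math. I.H.E.S. 83 (1996), 51-93.

\bibitem[D1]{D1}Deligne, P.: Th\'eorie de Hodge I, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 425-430.

\bibitem[D2]{D2}Deligne, P.: Les constantes des \'equations fonctionnelles des fonctions $L$, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer-Verlag, 1973, 501-597.

\bibitem[D3]{D3}Deligne, P.: La conjecture de Weil II, Publ. Math. I.H.E.S. 52 (1980), 137-252.

\bibitem[E]{E}Echter, C.: Weight filtrations via slopes, arXiv:2606.02944.

\bibitem[Ho]{Ho}Honda, T.: Isogeny classes of abelian varieties over finite fields, J. Math. Soc. Japan 20 (1968), 83-95.

\bibitem[It]{It}Ito, T.: Weight-monodromy conjecture for $p$-adically uniformized varieties, Invent. Math. 159 (2005), 607-656.

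\bibitem[IZ]{IZ}Ito, K. and Zou, H.: Semisimplicity, purity and Mumford-Tate conjecture for hyper-K\"ahler varieties, arXiv:2610.07890.

\bibitem[Ja]{Ja}Jannsen, U.: On the $l$-adic cohomology of varieties over number fields and its Galois cohomology, in Galois groups over $\Q$, MSRI Publ. 16, Springer-Verlag, 1989, 315-360.

\bibitem[Jo]{Jo}Joyal, A.: $\delta$-anneaux et vecteurs de Witt, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177-182.

\bibitem[KM]{KM}Katz, N. and Messing, W.: Some consequences of the Riemann hypothesis for varieties over finite fields, Invent. Math. 23 (1974), 73-77.

\bibitem[Mac]{Mac}Macdonald, I. G.: Symmetric products of an algebraic curve, Topology 1 (1962), 319-343.

\bibitem[Mo]{Mo}Mokrane, A.: La suite spectrale des poids en cohomologie de Hyodo-Kato, Duke Math. J. 72 (1993), 301-337.

\bibitem[Na]{Na}Nakkajima, Y.: $p$-adic weight spectral sequences of log varieties, J. Math. Sci. Univ. Tokyo 12 (2005), 513-661.

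\bibitem[Ne]{Ne}Nekov\'a\v r, J.: On the parity of ranks of Selmer groups III, Doc. Math. 12 (2007), 243-274.

\bibitem[RZ]{RZ}Rapoport, M. and Zink, T.: \"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik, Invent. Math. 68 (1982), 21-101.

\bibitem[Sch]{Sch}Scholze, P.: Perfectoid spaces, Publ. Math. I.H.E.S. 116 (2012), 245-313.

\bibitem[TY]{TY}Taylor, R. and Yoshida, T.: Compatibility of local and global Langlands correspondences, J. Amer. Math. Soc. 20 (2007), 467-493.

\bibitem[Ts]{Ts}Tsuji, T.: $p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case, Invent. Math. 137 (1999), 233-411.

\end{thebibliography}
\end{document}
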